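\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Hor}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\Mext}{M_{\mathrm{ext}}}
\newcommand{\bn}{\overline\nabla}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Non-rotating black holes]{Maximal hypersurfaces and staticity of non-rotating\\ black holes with degenerate horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the exterior of a non-rotating, $I^+$-regular, stationary electrovacuum black hole is foliated by maximal Cauchy hypersurfaces, also when the horizon has degenerate components. It follows that such a black hole is static if its horizon is connected or, more generally, if its charges are aligned. This removes the last exceptional case from the no-hair theorem for analytic black holes with connected horizon.
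\end{abstract}

\maketitle

\section{Introduction}

A stationary black hole is non-rotating if the Killing field which generates the time translations at infinity is null on the event horizon. It is static if this field is orthogonal to a family of hypersurfaces. Passing from the first property to the second is one of the steps of the no-hair theorem, which originates in the work of Israel, Carter, Hawking, Robinson, Mazur and Bunting (see \cite{CCH,He}). The early staticity theorems required the Killing field to be timelike everywhere outside the horizon. Sudarsky and Wald \cite{SW} replaced this requirement by the existence of a suitable maximal hypersurface. Chru\'sciel and Wald \cite{CW} constructed one when the horizon has a bifurcation surface, and by R\'acz and Wald \cite{RW} this covers the horizons with non-zero surface gravity. The resulting uniqueness theorem was given a rigorous form by Chru\'sciel and Costa \cite{CC} and by Costa \cite{Co}.

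A horizon with zero surface gravity is called degenerate. Static black holes with degenerate components were classified by Chru\'sciel and Tod \cite{CT}. Rotating degenerate ones were treated by Chru\'sciel and Nguyen \cite{CN}, see also \cite{AHMR,FL}. Altogether, an analytic, $I^+$-regular electrovacuum black hole with connected horizon is known to be a Kerr--Newman black hole \emph{provided the horizon is non-degenerate or rotating} \cite[Sect.~3]{CCH}. As far as we know, the degenerate non-rotating case has remained open. The obstacle is pointed out in \cite{CN}: the staticity argument adapts to degenerate horizons (compare \cite{CRT}), but the maximal hypersurface which it needs was not known to exist. There is no bifurcation surface on which to place a boundary, the hypersurface has to run down an infinitely long throat, and the Killing field may be spacelike arbitrarily deep in the throat.

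Let us describe the setting. We consider a smooth, connected, oriented and time-oriented four-dimensional spacetime $(M,g)$ with a two-form $F$ such that
\begin{equation}\label{EM}
\Ric_{ab}=2F_{ac}F_b{}^c-\tfrac12 g_{ab}F_{cd}F^{cd},\qquad dF=d{*F}=0.
\end{equation}
We assume that $g$ and $F$ are invariant under a complete vector field $K$. We also assume that $M$ contains a region $\Mext=\R\times\{x\in\R^3;\ \rho:=|x|>\rho_0\}$ in which $K=\partial_t$ and
\begin{equation}\label{AF}
g=-dt^2+|dx|^2+O_\infty(\rho^{-\alpha}),\qquad F=O_\infty(\rho^{-1-\alpha}),\qquad \tfrac12<\alpha<1 .
\end{equation}
The symbol $O_\infty$ means that each derivative improves the decay by one power of $\rho$. The domain of outer communications and the future event horizon are
$$\D:=I^+(\Mext)\cap I^-(\Mext),\qquad \Hor:=\partial\D\cap I^+(\Mext).$$
We work under the standard global hypothesis of \cite{CC}.

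\begin{definition}\label{defreg}
We call $(M,g,F,K)$ an \emph{$I^+$-regular electrovacuum black hole} if $\Hor\ne\emptyset$, $\D$ is globally hyperbolic, and $\D$ contains a connected acausal spacelike hypersurface with the following properties. Its closure is a topological manifold with boundary, which is the union of a compact set and of the end $\Mext\cap\{t=0\}$. Its boundary lies in $\Hor$ and meets every generator of $\Hor$ exactly once. The black hole is \emph{non-rotating} if $g(K,K)=0$ on $\Hor$.
\end{definition}

Each component of $\Hor$ has an electric charge $Q_i$ and a magnetic charge $P_i$, given by the fluxes of $*F/4\pi$ and $F/4\pi$ through a cross-section. We say that the charges are \emph{aligned} if the points $(Q_i,P_i)$ lie on one line through the origin of $\R^2$. This is automatic if $\Hor$ is connected, or if there are no magnetic charges. Our main result reads as follows.

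\begin{theorem}\label{static}
Let $(M,g,F,K)$ be a non-rotating $I^+$-regular electrovacuum black hole with aligned charges. Then $K$ is timelike and hypersurface-orthogonal in $\D$. Consequently $\D$ is isometric to the domain of outer communications of a Reissner--Nordstr\"om or of a Majumdar--Papapetrou black hole.
\end{theorem}

The theorem assumes neither analyticity nor axial symmetry. It places no condition on the ergoregion, and it allows degenerate and non-degenerate components at the same time. Combined with the known results for rotating horizons, it gives the no-hair theorem without the proviso recalled above.

\begin{theorem}\label{nohair}
The domain of outer communications of an analytic $I^+$-regular electrovacuum black hole with connected horizon is isometric to that of a Kerr--Newman black hole.
\end{theorem}

Both statements rest on the next one, which extends the existence theorem of \cite{CW} to non-rotating degenerate horizons. Here the charges are arbitrary.

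\begin{theorem}\label{foliation}
The domain of outer communications of a non-rotating $I^+$-regular electrovacuum black hole has a smooth spacelike maximal Cauchy hypersurface $\Sigma$ which is transverse to $K$ and whose translates under $K$ foliate $\D$. It has one asymptotically flat end, and one asymptotically cylindrical end for each degenerate component of $\Hor$.
\end{theorem}

The precise asymptotics are given in Proposition \ref{asympt}.

Our construction shares its general outline with the treatment of spacelike radial graphs by Bonheure and Iacopetti \cite{BI}, which builds on \cite{BS,Ge}. They use the dilations of Minkowski space to confine a hypersurface between barriers. They then convert the height bound into a gradient bound, with no convexity assumption on the domain. Dilations also act on the throat of a degenerate horizon. In suitable coordinates $(T,z,x)$, with $z\to\infty$ at the horizon, the dilations $(T,z,x)\mapsto(\lambda T,\lambda z,x)$ are isometries up to an error $O(z^{-1})$. The hypersurfaces $T=\pm\sqrt z$ have mean curvature of order $\mp z^{-1/2}$, which dominates the error, so they are barriers. Since they grow sublinearly, a maximal hypersurface trapped between them flattens under the dilations, and the gradient estimate then determines its asymptotics.

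Several ingredients are borrowed. Since $K$ need not be timelike, we use the solution of the Dirichlet problem and the gradient estimate in the general form due to Bartnik \cite{Ba84,Ba88}. The idea of closing the height estimate by a gradient bound on one fixed sphere is also from \cite{Ba84}; we implement it by a truncation and a capacity inequality. The shape of the throat comes from the rigidity theorem of Colling, Katona and Lucietti \cite{CKL}, which extends the vacuum result of Dunajski and Lucietti \cite{DL}. The final integral identity is a form of the one in \cite{SW}.

We do not know whether alignment can be dropped from Theorem \ref{static} when $\Hor$ is disconnected. In Theorem \ref{nohair}, analyticity is needed only for rotating horizons, where we add nothing to what is known.

Sect.~2 collects the results that we quote. In Sect.~3 we write the mean curvature operator and choose coordinates on the ends, and in Sect.~4 we build the barriers. The gradient and height estimates occupy Sect.~5 and Sect.~6. Theorem \ref{foliation} is proved in Sect.~7, and Theorems \ref{static} and \ref{nohair} in Sect.~8.

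\section{Notation and preliminary results}

We write $\bn$ for the connection of $g$. A smooth function is \emph{temporal} if it has timelike gradient and increases towards the future. On a spacelike hypersurface $\Sigma$ we denote by $h$, $\nabla$, $\Delta$ the induced metric, connection and Laplacian, and by $n$ the future unit normal. We set $A(V,V')=g(\bn_Vn,V')$ and $H=\operatorname{tr}A$, and we call $\Sigma$ maximal if $H=0$. For every function $f$ on spacetime,
\begin{equation}\label{gausscodazzi}
\Delta f=\operatorname{tr}_\Sigma\bn^2f+H\,n(f),\qquad \dv A-dH=\Ric(n,\cdot).
\end{equation}
Note that \eqref{EM} implies $\Ric(n,n)\ge0$.

The next statement combines the structure theorem and the smoothness of the horizon \cite[Sect.~4]{CC} with topological censorship \cite{CW2}, \cite[Sect.~3]{CC}.

\begin{theorem}\label{structure}
For an $I^+$-regular electrovacuum black hole, $\Hor$ is a smooth null hypersurface, and there is a diffeomorphism $\D\cup\Hor\simeq\R\times\overline\Omega$ under which $\Hor=\R\times\partial\Omega$ and $K=\partial_t$. The coordinate $t$ is temporal up to the boundary. The manifold $\overline\Omega$ is connected and simply connected, and it is the union of a compact set and of an end on which \eqref{AF} holds. Its boundary is a finite union of two-spheres $S_i$.
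\end{theorem}

We denote by $\pi:\D\to\Omega$ the projection along $K$. From now on, except in Theorem \ref{known} and in the proof of Theorem \ref{nohair}, the black hole is non-rotating. Then $\R\times S_i$ is a Killing horizon. On an invariant collar $\{0\le r<r_0\}$ of it we have Gaussian null coordinates $(v,r,x)$, $x\in S_i$, in which $K=\partial_v$ and
\begin{equation}\label{GN}
g=2\,dv\,dr-(2\kappa r+r^2f)\,dv^2+2r\beta_a\,dv\,dx^a+\gamma_{ab}\,dx^adx^b .
\end{equation}
Here $f,\beta,\gamma$ and $v-t$ are smooth in $(r,x)$ up to $r=0$, and $\partial_r$ is null and past-directed. The surface gravity $\kappa=\kappa_i$ is constant by the zeroth law (see \cite{He,KL}).

We have $\kappa\ge0$. Otherwise $g^{rr}=2\kappa r+O(r^2)$ would be negative for small $r>0$. Then $-r$ would be temporal there, and points close to $\Hor$ could not lie in $I^-(\Mext)$.

The one-forms $i_KF$ and $i_K{*F}$ are closed. Hence there are $K$-invariant functions $\phi,\psi$, smooth up to $\Hor$, such that
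\begin{equation}\label{pot}
d\phi=i_KF,\qquad d\psi=i_K{*F}.
\end{equation}
On a Killing horizon the Raychaudhuri equation gives $0=\Ric(K,K)=g^{-1}(d\phi,d\phi)+g^{-1}(d\psi,d\psi)$. Both covectors annihilate the null vector $K$, so both are multiples of $g(K,\cdot)$. Thus $\phi$ and $\psi$ take constant values $\phi_i,\psi_i$ on $S_i$.

\begin{theorem}[\cite{CKL}, with \cite{LP,CT}]\label{NH}
If $\kappa_i=0$, the data $(\gamma,\beta,f)$ at $r=0$ on the sphere $S_i$ are those of an extreme Kerr--Newman horizon, possibly with zero angular momentum. In particular (see \cite{KL}) there are a smooth function $\Gamma>0$ on $S_i$ and a Killing field $k$ of $\gamma_0:=\gamma|_{r=0}$, possibly zero, such that at $r=0$
\begin{equation}\label{NHdata}
k(\Gamma)=0,\qquad \Gamma\beta+d\Gamma=\gamma_0(k,\cdot),\qquad \Gamma^2f=\Gamma-\gamma_0(k,k).
\end{equation}
\end{theorem}

\begin{theorem}[Bartnik {\cite[Theorem 4.1]{Ba88}}]\label{Dirichlet}
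Let $Y$ be a timelike vector field on a globally hyperbolic spacetime. Let $S$ be a smooth compact connected acausal spacelike hypersurface with boundary, whose domain of dependence is relatively compact. Then there is a compact achronal hypersurface $\Sigma$, with $\partial\Sigma=\partial S$, which is a continuous graph over $S$ along the integral curves of $Y$ and whose interior is smooth, spacelike and maximal.
\end{theorem}

The general statement in \cite{Ba88} allows a singular set made of null geodesics joining boundary points. Here this set is empty because $\partial S$ is acausal. Finally, we recall the two known classification results; see \cite[Sect.~3]{CCH} for both.

\begin{theorem}\label{known}
Consider an $I^+$-regular electrovacuum black hole.
\begin{itemize}
\item[a)] \cite{CT,CG} If $\D$ is static and $F$ is purely electric there, then $\D$ is isometric to the domain of outer communications of a Reissner--Nordstr\"om or a Majumdar--Papapetrou black hole. If $\Hor$ is connected, the first alternative holds.
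\item[b)] \cite{CC,Co,CN} If the black hole is analytic and $\Hor$ is connected and rotating, then $\D$ is isometric to the domain of outer communications of a Kerr--Newman black hole.
\end{itemize}
\end{theorem}

\section{Derivation of the equation on the ends}

Let $T$ be a temporal function on $\D$ with $K(T)=1$, and identify $\D$ with $\R\times\Omega$ by means of $(T,\pi)$. Functions on $\Omega$ are regarded as $K$-invariant functions on $\D$. If $u$ is such a function and $T-u$ is temporal, we denote by $H[u]$ the mean curvature of the level sets of $T-u$. It is the divergence of their future unit normal. In coordinates $(x^0=T,x^i)$, with $\mu=\sqrt{-\det g}$, we therefore have
\begin{equation}\label{operator}
H[u]=\mu^{-1}\partial_i\big(a^i(x,du)\big),\qquad
a^i(x,p)=\frac{\mu\,(g^{ij}p_j-g^{0i})}{\sqrt{W(x,p)}},
\end{equation}
where $W(x,p)=-g^{00}+2g^{0i}p_i-g^{ij}p_ip_j$. Observe that $a^i(x,du)=\mu n^i$.

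If \eqref{AF} holds in these coordinates and $du=O_\infty(\rho^{-\alpha})$, expanding $a^i$ gives
\begin{equation}\label{expansion}
H[u]=H[0]+\Delta_0u+O(\rho^{-1-2\alpha}),
\end{equation}
where $\Delta_0$ is the euclidean Laplacian. Moreover, for large $\rho$ the set $\{p;\ W(x,p)>0\}$ is convex, and on it $W\le2$ and $\partial a^i/\partial p_j\ge\mu g^{ij}/\sqrt W$ as quadratic forms. Hence
\begin{equation}\label{monotone}
\big(a(x,p)-a(x,q)\big)\cdot(p-q)\ge\tfrac12|p-q|^2\qquad\text{if } W(x,p)>0,\ W(x,q)>0 .
\end{equation}

We now choose $T$.

\begin{lemma}\label{ends}
There is a temporal function $T$ on $\D$ with $K(T)=1$ for which the ends of $\Omega$ have the following form.
\begin{itemize}
\item[a)] On the flat end $\E_\infty=\{\rho>\rho_0\}$, \eqref{AF} holds with $T$ in place of $t$, and $H[0]=O(\rho^{-1-2\alpha})$.
\item[b)] If $\kappa_i=0$, the end is $\E_i=\{z>z_0\}\times S_i$, with $z=\Gamma/r$ and $T=v+z$. Set
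\begin{equation}\label{g0}
g_0=\Gamma\,\frac{-dT^2+dz^2}{z^2}+(\gamma_0)_{ab}\Big(dx^a+k^a\frac{dT-dz}{z}\Big)\Big(dx^b+k^b\frac{dT-dz}{z}\Big).
\end{equation}
In the coframe $(dT/z,dz/z,dx^a)$, the components of $g-g_0$ are smooth functions of $(1/z,x)$ which vanish at $1/z=0$.
\item[c)] If $\kappa=\kappa_i>0$, the end is $\E_i=\{0<s<s_0\}\times S_i$, with $r=\kappa s^2/2$ and $T=v-\kappa^{-1}\log s$. In the coframe $(\kappa s\,dT,ds,dx^a)$, the components of $g$ are smooth functions of $(s,x)$ up to $s=0$, where they equal those of $-(\kappa s\,dT)^2+ds^2+\gamma_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Start from $t$, for which $H[0]=O_\infty(\rho^{-1-\alpha})$. Cut off $H[0]$ to a function $q$ on $\R^3$ supported in the flat end, and put
$$u_0(x)=\frac1{4\pi}\int_{\R^3}\Big(\frac1{|x-y|}-\frac1{|y|}\Big)q(y)\,dy .$$
Then $\Delta_0u_0=-q$ and $u_0=O_\infty(\rho^{1-\alpha})$. Replace $t$ by $t-\zeta(\rho/\lambda)u_0$, where $\zeta$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. For large $\lambda$ this function is temporal, and a) follows from \eqref{expansion}.

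If $\kappa_i=0$, substituting $r=\Gamma/z$ in \eqref{GN} gives
$$g=-2\Gamma\,\frac{dv}{z}\frac{dz}{z}-\Gamma^2f\Big(\frac{dv}z\Big)^2+2\,\frac{dv}{z}\,(d\Gamma+\Gamma\beta)+\gamma .$$
By \eqref{NHdata}, this has the form stated in b) with respect to $T_i:=v+z$.

If $\kappa>0$, let $T_i:=v-\kappa^{-1}\log s$ and $\vartheta:=\kappa s\,dv=\kappa s\,dT_i+ds$. Then
$$g=-(\kappa s\,dT_i)^2+ds^2-\tfrac14s^2f\,\vartheta^2+s\,\vartheta\,\beta+\gamma,$$
which has the form stated in c).

In both cases $T_i$ has timelike gradient on a collar $\{0<r\le r_1\}$. It is temporal because it decreases along $\partial_r$. Also $T_i-t$ is $K$-invariant and tends to $+\infty$ as $r\to0$. Let $\theta$ be smooth, with $0\le\theta'\le1$, $\theta(y)=0$ for $y\le-1$ and $\theta(y)=y$ for $y\ge1$. On the collar set $T=t+\theta(T_i-t-c)$, with $c$ so large that $T=t$ near $r=r_1$, and outside the collars set $T=t$. Since $dT$ is a convex combination of $dt$ and $dT_i$, the function $T$ is temporal. It equals $T_i-c$ for small $r$, and we absorb $c$ in $v$.
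\end{proof}

\begin{remark}\label{dilation}
The maps $\delta_\lambda(T,z,x)=(\lambda T,\lambda z,x)$ are isometries of $g_0$. By b), we have $\delta_\lambda^*g=g_0+O(\lambda^{-1})$ in every $C^m$ norm on $\{1/4\le z\le4\}$, as $\lambda\to\infty$. Setting
$$V_0=z\partial_T-k,\qquad V_1=z\partial_z+k,$$
the inverse of $g_0$ is $\Gamma^{-1}(-V_0\otimes V_0+V_1\otimes V_1)+\gamma_0^{-1}$, and its volume density is $\Gamma z^{-2}\sqrt{\det\gamma_0}$.
\end{remark}

\section{Construction of the barriers}

The function $T$ is fixed from now on.

\begin{proposition}\label{barriers}
After shrinking the ends, there is a smooth function $w>0$ on $\Omega$ such that, on the closure of every end, $T\mp w$ are temporal and
\begin{equation}\label{barrierineq}
H[w]<0<H[-w].
\end{equation}
It equals $\sqrt z$ on the degenerate ends and is bounded elsewhere.
\end{proposition}

\begin{proof}
It is enough to define $w$ on the ends. On $\E_\infty$ let $w=\rho^{-\sigma}$, with $\sigma=\alpha-\frac12\in(0,\frac12)$. By \eqref{expansion} and Lemma \ref{ends},
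$$H[\pm w]=\mp\sigma(1-\sigma)\rho^{-2-\sigma}+O(\rho^{-2-2\sigma}).$$

On a degenerate end, let $u=u(z)$ satisfy $|u'|<1$. For the metric $g_0$, the unit normal to the level sets of $T-u$ is $\Gamma^{-1/2}(1-u'^2)^{-1/2}(V_0+u'V_1)$. The terms containing $k$ are divergence free, since $k$ preserves $\gamma_0$ and $\Gamma$. By Remark \ref{dilation}, the mean curvature for $g_0$ is therefore
$$\Gamma^{-1/2}z^2\,\frac{d}{dz}\Big(\frac{u'}{z\sqrt{1-u'^2}}\Big).$$
Take $u=\pm\sqrt z$. Up to a constant factor, $\delta_\lambda$ pulls $T-u$ back to $T\mp\lambda^{-1/2}\sqrt z$. On $\{1/4\le z\le4\}$ these functions have bounded derivatives and uniformly timelike gradient for large $\lambda$. So passing from $g_0$ to $g$ changes the mean curvature at $z=\lambda$ by $O(\lambda^{-1})$, and
$$H[\pm\sqrt z]=\mp\tfrac34\,\Gamma^{-1/2}z^{-1/2}+O(z^{-1}).$$

On a non-degenerate end let $w=1-bs$, with $b>0$ to be chosen. The differential of $T\mp w$ is a positive multiple of $\kappa s\,dT-p\,ds$, where $p=\mp\kappa bs$. By Lemma \ref{ends} c), the components $n^s,n^a$ of the corresponding unit normal are smooth functions of $(s,x,p)$ near $s=p=0$, with
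$$n^s(0,x,p)=\frac p{\sqrt{1-p^2}},\qquad n^a(0,x,p)=0 .$$
The density $\mu$ is $s$ times a smooth positive function. Hence \eqref{operator} gives
$$\lim_{s\to0}H[\pm w]=2\,\partial_sn^s(0,x,0)\mp2\kappa b$$
uniformly in $x$. We choose first $b$ large and then $s_0$ small.
\end{proof}

\begin{lemma}\label{aux}
After shrinking the ends once more, the following hold.
\begin{itemize}
\item[i)] There are $\varepsilon>0$ and a smooth function $e\ge0$ on $\Omega$ such that $T\pm e$ are temporal, and $e$ equals $\varepsilon\rho$, $\varepsilon z$, $-\varepsilon\log s$ on the three types of ends. In particular $e-w\to+\infty$ along every end.
\item[ii)] There is a $K$-invariant timelike field $Y$ with $Y(T)=1$, which equals $V_0/z$ on the degenerate ends and $K$ on the other ends.
\item[iii)] For every compact $\C\subset\Omega$ there is $L(\C)$ such that the oscillation of $T$ on any achronal subset of $\R\times\C$ is at most $L(\C)$.
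\end{itemize}
\end{lemma}

\begin{proof}
Let $e_0\ge0$ be smooth and equal to $\rho$, $z$, $-\log s$ on the ends. For small $\varepsilon$, the functions $T\pm\varepsilon e_0$ are temporal far in the ends by Lemma \ref{ends}, and elsewhere by compactness. This gives i).

The fields listed in ii) are future timelike far in the ends. We join them to $\bn T/g(\bn T,\bn T)$ with a partition of unity on $\Omega$.

Property iii) is the uniform interior condition of \cite{Ba84,CW}. To check it, fix $x_0$ far in $\E_\infty$. The past and the future of the timelike orbit $\R\times\{x_0\}$ both contain the asymptotic region, hence all of $\D$. By compactness there is $L$ such that
$$\{0\}\times\C\subset I^-\big((L/2,x_0)\big)\cap I^+\big((-L/2,x_0)\big).$$
Translating, we see that $(T',y)\in I^+((T,x))$ whenever $x,y\in\C$ and $T'-T\ge L$.
\end{proof}

We now fix the ends, so that all the above properties and \eqref{monotone} hold on their closures. We denote by $\C_0$ the compact complement of their union.

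\section{An interior estimate for the gradient}

Let $\tau$ be temporal, and let $Z$ be the future unit normal to its level sets. The \emph{tilt} of a spacelike hypersurface is $\nu:=-g(Z,n)\ge1$. It plays the role of the function $(1-|\nabla u|^2)^{-1/2}$ of \cite{BI}. The next result is the maximal case of \cite[Theorem 3.1]{Ba88}. We include the proof because we need to know how the constants depend on the metric.

\begin{proposition}\label{gradient}
Let $\Sigma$ be a spacelike maximal hypersurface such that $\Sigma\cap\{\tau\ge0\}$ is a compact subset of its interior. Assume that on this set $\tau\le\Lambda$ and $-g(\bn\tau,\bn\tau)\ge\Lambda^{-1}$. Assume also that $\bn Z$, $\bn^2Z$, $\bn^2\tau$ and $\Ric$ are bounded there by $\Lambda$, in the Riemannian metric $g+2g(Z,\cdot)^2$. Then there is $p=p(\Lambda)$ such that
$$\nu\le2(\Lambda/\tau)^p\qquad\text{on }\Sigma\cap\{\tau>0\}.$$
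\end{proposition}

\begin{proof}
Below, $C$ and $c$ are positive constants depending only on $\Lambda$. Let $e_i$ be an orthonormal frame of $\Sigma$. The vectors $e_i$ and $n$ have Riemannian length at most $\sqrt2\,\nu$, and the tangential part of $Z$ satisfies $|Z^\top|^2=\nu^2-1$. Differentiating, and using $H=0$ and \eqref{gausscodazzi}, we get
\begin{align*}
e_i(\nu)&=-A(e_i,Z^\top)-g(\bn_{e_i}Z,n),\\
\Delta\nu&=\nu|A|^2-\Ric(n,Z^\top)-2\sum_{i,j}A_{ij}\,g(\bn_{e_i}Z,e_j)-\sum_ig(\bn^2_{e_i,e_i}Z,n).
\end{align*}
Since $A$ is trace free in dimension three, the square of each of its eigenvalues is at most $\frac23|A|^2$. Therefore
$$|\nabla\log\nu|^2\le\tfrac34|A|^2+C\nu^2,\qquad
\frac{\Delta\nu}\nu\ge|A|^2-C\nu|A|-C\nu^2\ge\tfrac{15}{16}|A|^2-C\nu^2,$$
and so $\Delta\log\nu\ge\frac14|\nabla\log\nu|^2-C\nu^2$. We also have $|\Delta\tau|\le C\nu^2$ and $|\nabla\tau|^2\ge\Lambda^{-1}(\nu^2-1)$.

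At a positive maximum of $\nu\tau^p$ on $\Sigma\cap\{\tau\ge0\}$ we have $\nabla\log\nu=-p\nabla\tau/\tau$, and
$$0\ge\tau^2\Delta\log(\nu\tau^p)\ge\big(\tfrac14p^2-p\big)|\nabla\tau|^2-C(1+p)\nu^2 .$$
If $p>4$ and $\nu\ge2$ at this point, then $c(\frac14p^2-p)\le C(1+p)$, which fails for large $p$. For such $p$ we conclude that $\nu\tau^p\le2\Lambda^p$.
\end{proof}

\begin{remark}\label{regularity}
Write a maximal hypersurface as a graph along a timelike field. On a compact region where its tilt is bounded, the graph function has bounded gradient and solves a uniformly elliptic quasilinear equation. The H\"older estimates for the gradient and the Schauder estimates \cite[Chapters 13 and 6]{GT} then give interior bounds for all its derivatives. These bounds are uniform along a smoothly convergent family of metrics. On a compact region, boundedness of the tilt does not depend on the choice of $Z$.
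\end{remark}

\section{A priori estimates for the truncated problems}

For large $j$, let $\Omega_j=\{e<j\}$. This is a connected, relatively compact domain containing $\C_0$, bounded by one level sphere of $\rho$, $z$ or $s$ in each end. The field $Y$ is tangent to $\R\times\partial\Omega_j$, so its flow is complete and preserves $\R\times\overline\Omega_j$.

The hypersurface $\{0\}\times\overline\Omega_j$ is acausal because $T$ is temporal. Following the integral curves of $Y$, we see that its domain of dependence lies in $\R\times\overline\Omega_j$. No point of this domain is chronologically related to a point of $\{0\}\times\partial\Omega_{j+1}$. By Lemma \ref{aux} iii), $T$ is bounded on the domain, which is thus relatively compact. Theorem \ref{Dirichlet}, applied in $\D$, gives a compact achronal maximal hypersurface
$$\Sigma_j\subset\R\times\overline\Omega_j,\qquad\partial\Sigma_j=\{0\}\times\partial\Omega_j,$$
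which is a graph along $Y$.

\begin{lemma}[\textbf{A priori gradient estimates}]\label{local}
Let $\C\subset\Omega$ be compact and let $c>0$. There are $j_0$ and $C$ with the following property. Suppose that $j\ge j_0$ and that, for some $m\in\R$,
$$T\le m+w\ \text{ on }\Sigma_j,\qquad T\ge m-c\ \text{ on }\Sigma_j\cap\pi^{-1}(\C).$$
Then $-g(Y,n)\le C$ on $\Sigma_j\cap\pi^{-1}(\C)$. The constants do not depend on $m$.
\end{lemma}

\begin{proof}
Put $c_1=c+1+\max_\C e$ and $\tau=T-m-e+c_1$. On $\Sigma_j$ we have $\tau\ge1$ over $\C$, and $\tau\le c_1+w-e$ everywhere. The function $c_1+w-e$ is bounded above, and it is negative outside a compact set $\C'$. For large $j$ we have $\C'\subset\Omega_j$. Since $g$ and $d\tau$ are $K$-invariant, Proposition \ref{gradient} applies with $\Lambda$ independent of $j$ and $m$.
\end{proof}

\begin{proposition}[\textbf{A priori height estimates}]\label{height}
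There is a constant $C_*$ such that $|T|\le C_*+w$ on $\Sigma_j$ for all large $j$.
\end{proposition}

\begin{proof}
Let $m_j=\max_{\Sigma_j}(T-w)$. To bound it from above we may assume that $m_j>0$.

\medskip
\noindent\textbf{Step 1}: the maximum is attained over $\C_0$.

On $\partial\Sigma_j$ we have $T-w<0$, so the maximum is interior. There $\Sigma_j$ is tangent to a level set of $T-w$. If this happened over an end, the first formula in \eqref{gausscodazzi}, applied to both hypersurfaces, would give
$$0\ge\Delta(T-w)=-H[w]\;n(T-w)>0,$$
which is impossible.

By Lemma \ref{aux} iii), it follows that
\begin{equation}\label{lowercore}
T\ge m_j-L(\C_0)\qquad\text{on }\Sigma_j\cap\pi^{-1}(\C_0).
\end{equation}
Lemma \ref{local} now bounds the tilt of $\Sigma_j$ over $\C_0$ independently of $j$.

\medskip
\noindent\textbf{Step 2}: $m_j$ is bounded.

On the flat end $Y=K$, so over $G_j=\overline{\E_\infty}\cap\overline\Omega_j$ the hypersurface $\Sigma_j$ is a graph $T=u_j(x)$. Let $\xi=\max\{u_j-w,0\}$. This function vanishes near the outer boundary of $G_j$. On the inner boundary $S=\{\rho=\rho_0\}\subset\C_0$, the vector $a(x,du_j)$ is bounded by Step 1. We multiply $\mu(H[u_j]-H[w])\ge0$ by $\xi$ and integrate by parts. By \eqref{operator} and \eqref{monotone},
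$$\frac12\int_{G_j}|d\xi|^2\,dx\le\int_{G_j}\big(a(x,du_j)-a(x,dw)\big)\cdot d\xi\,dx\le C\int_S\xi .$$
On the other hand, the Cauchy--Schwarz inequality along the rays gives
$$\int_S\xi^2\le\rho_0\int_{G_j}|d\xi|^2\,dx .$$
Hence $\xi$ is bounded in $L^2(S)$ independently of $j$. By \eqref{lowercore}, $\xi\ge m_j-L(\C_0)-\max_Sw$ on $S$, so $m_j$ is bounded.

\medskip
Steps 1 and 2 use only Proposition \ref{barriers}, Lemma \ref{aux} and \eqref{monotone}. These are preserved if we reverse the time orientation and change the signs of $T$, $K$ and $Y$. The same argument therefore bounds $-T-w$ from above.
\end{proof}

\section{Proof of Theorem \ref{foliation}}

By Proposition \ref{height}, Lemma \ref{local} applies on every compact set with $m=C_*$. By Remark \ref{regularity}, a subsequence of $\Sigma_j$ converges locally smoothly to a spacelike maximal hypersurface $\Sigma$. It is a graph along $Y$ over the whole of $\{0\}\times\Omega$, hence connected and closed in $\D$, and
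\begin{equation}\label{trapped}
|T|\le C_*+w\qquad\text{on }\Sigma .
\end{equation}
Along $\Sigma$ we write $K=Nn+X$, with $X$ tangent to $\Sigma$.

\begin{proposition}\label{asympt}
We have $N>0$ on $\Sigma$, and $\Sigma=\{T=u\}$ for a smooth function $u$ on $\Omega$. Moreover, far in the ends, the following hold.
\begin{itemize}
\item[a)] On the flat end, $|du|+\rho|\partial^2u|+|X|=O(\rho^{-\alpha})$ and $N\to1$.
\item[b)] On a degenerate end, $\delta_\lambda^{-1}\Sigma$ converges smoothly to $\{T=0\}$ over $\{1/2\le z\le2\}$. In particular $h$ is asymptotic to the cylindrical metric induced by $g_0$ on $\{T=0\}$, it is uniformly equivalent to $z^{-2}dz^2+\gamma_0$, and
$$zN\to\Gamma^{1/2},\qquad|X|\le C/z,\qquad|\partial_au|\le Cz .$$
\item[c)] On a non-degenerate end, $h$ is uniformly equivalent to $ds^2+\gamma_0$, and
$$|X|\le N\le Cs,\qquad|\partial_au|\le C/s .$$
\end{itemize}
Here $\partial_a$ denotes derivatives along $S_i$.
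\end{proposition}

\begin{proof}
\noindent\textbf{Step 1}: degenerate ends.

Over $\{1/4\le z\le4\}$ the hypersurface $\delta_\lambda^{-1}\Sigma$ is maximal for $\delta_\lambda^*g$, and by \eqref{trapped} it satisfies $|T|\le C\lambda^{-1/2}$. It is a graph along $\partial_T-k/z$. Consider
\begin{equation}\label{tau}
\tau=T+\tfrac1{10}\big(z-\tfrac13\big)(3-z).
\end{equation}
For large $\lambda$, this function is uniformly temporal for $\delta_\lambda^*g$. On the hypersurface it is negative at $z=1/4$ and $z=4$, and it has a positive lower bound for $2/5\le z\le5/2$. Proposition \ref{gradient} and Remarks \ref{dilation} and \ref{regularity} give uniform bounds for all derivatives of the graph function over $\{1/2\le z\le2\}$. Since this function tends to zero uniformly, it does so smoothly.

Thus $n-\Gamma^{-1/2}V_0\to0$ in the frame $(z\partial_T,z\partial_z,\partial_a)$. As $zK=V_0+k$, the claims on $h$, $N$ and $X$ follow. So does the claim on $\partial_au$, once $u$ is defined in Step 4.

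\medskip
\noindent\textbf{Step 2}: the flat end.

Here $Y=K$, so $\Sigma$ is a graph $T=u$, and $u$ is bounded. Rescale $(T,x)$ by $\lambda$ and the metric by $\lambda^{-2}$. The rescaled metrics converge to the Minkowski metric on $\{1/4\le\rho\le4\}$. We repeat Step 1 with $\rho$ in place of $z$ in \eqref{tau}, and find that $\lambda^{-1}u(\lambda\,\cdot)\to0$ smoothly on $\{1/2\le\rho\le2\}$. By \eqref{operator},
$$\partial_i(a^{ij}\partial_ju)=-\partial_i\big(a^i(x,0)\big)=O_\infty(\rho^{-1-\alpha}),\qquad a^{ij}=\int_0^1\frac{\partial a^i}{\partial p_j}(x,y\,du)\,dy .$$
After rescaling, the coefficients $a^{ij}$ converge smoothly to $\delta^{ij}$. The Schauder estimates give $|du|+\rho|\partial^2u|\le C(\rho^{-1}\sup_{\E_\infty}|u|+\rho^{-\alpha})$, and a) follows.

\medskip
\noindent\textbf{Step 3}: non-degenerate ends.

Again $Y=K$ and $\Sigma=\{T=u\}$, with $|u|\le C_1$. Fix a point $(s,x)=(\lambda,x_0)$, with $\lambda$ small. Write $s=\lambda s'$, and $x=\lambda y$ in normal coordinates for $\gamma_0$ centred at $x_0$. By Lemma \ref{ends} c), as $\lambda\to0$,
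$$\lambda^{-2}g\longrightarrow-\kappa^2s'^2dT^2+ds'^2+|dy|^2$$
locally smoothly on $\{s'>0\}$, uniformly in $x_0$. Set
$$\tau=T+C_1+1-\frac1{2\kappa}\log\frac{1+s'^2+|y|^2}{2s'} .$$
The logarithm equals $\log\cosh d$, where $d$ is the distance from $(1,0)$ in the hyperbolic half-space. It is therefore proper, and its euclidean gradient is shorter than $1/s'$. So $\tau$ is temporal for the limit metric. On $\Sigma$ we have $\tau\ge1$ over $(1,0)$, and $\tau<0$ outside a fixed compact set of $(s',y)$.

Proposition \ref{gradient} now bounds the tilt over $(\lambda,x_0)$ with respect to $K/|K|$, independently of $\lambda$ and $x_0$. Since $K$ is timelike and $|K|:=\sqrt{-g(K,K)}\sim\kappa s$, this gives c).

\medskip
\noindent\textbf{Step 4}: transversality.

The flow of $K$ preserves maximality, so $N$ solves the Jacobi equation
\begin{equation}\label{Jacobi}
\Delta N=\big(|A|^2+\Ric(n,n)\big)N .
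\end{equation}
The coefficient is non-negative, and by Steps 1--3 we have $N>0$ outside a compact set. The strong maximum principle excludes a non-positive minimum, so $N>0$ on $\Sigma$. Hence $\pi:\Sigma\to\Omega$ is a local diffeomorphism. It is proper by \eqref{trapped}, so it is a covering. It has one sheet over $\E_\infty$, so it is a diffeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{foliation}]
By Proposition \ref{asympt}, the function $T-u$ is temporal, and its level sets are the translates of $\Sigma$. It remains to see that they are Cauchy hypersurfaces.

Parametrize an inextendible causal curve of $\D$ by $T$. Since $T\pm e$ are temporal, $|de/dT|\le1$ along it. On a bounded interval of $T$ its projection thus stays in a compact subset of $\Omega$, where its speed is bounded. By inextendibility, $T$ ranges over all of $\R$. By \eqref{trapped}, along the curve we have $|u|\le C(1+\sqrt e)\le C'(1+\sqrt{|T|})$. Hence the strictly increasing function $T-u$ takes every real value.
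\end{proof}

\section{Proofs of Theorem \ref{static} and Theorem \ref{nohair}}

\begin{proof}[Proof of Theorem \ref{static}]
The duality rotations $F\mapsto\cos\theta\,F+\sin\theta\,{*F}$ preserve \eqref{EM} and rotate all the vectors $(Q_i,P_i)$ by the same angle. We may therefore assume that $P_i=0$ for every $i$. By \eqref{AF} we can normalize $\psi$ so that $\psi=O(\rho^{-\alpha})$. Let $\Sigma$ be the hypersurface constructed in Sect.~7.

\medskip
\noindent\textbf{Step 1}: a divergence identity.

Along $\Sigma$ let $\omega=-g(n,\cdot)$, and identify tangent vectors with one-forms. With a suitable orientation of $\Sigma$, we can write
$$F=\omega\wedge E+*_hB,\qquad *F=\omega\wedge B-*_hE .$$
Maxwell's equations give $\dv E=\dv B=0$. From \eqref{pot} and \eqref{EM},
$$\nabla\psi=NB-E\times X,\qquad\Ric(n,X)=2E\cdot(B\times X)=2B\cdot\nabla\psi-2N|B|^2 .$$
The tangential part of the Killing equation is $\mathcal L_Xh=-2NA$. Together with \eqref{gausscodazzi} and $H=0$, it yields $\dv(AX)=\Ric(n,X)-N|A|^2$. Hence
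\begin{equation}\label{identity}
\dv(2\psi B-AX)=N\big(|A|^2+2|B|^2\big).
\end{equation}

\medskip
\noindent\textbf{Step 2}: $A=0$ and $B=0$.

Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $\eta=\chi(e/\lambda)$. We multiply \eqref{identity} by $\eta^2$, integrate by parts, and use Young's inequality on the term $2\eta A(X,\nabla\eta)$. This gives
\begin{equation}\label{cutoff}
\int_\Sigma\eta^2N\Big(\frac12|A|^2+2|B|^2\Big)\le2\int_\Sigma\frac{|X|^2}N|\nabla\eta|^2+2\,\Big|\int_\Sigma\psi\,d(\eta^2)\wedge F\Big| .
\end{equation}
We claim that the right-hand side tends to zero as $\lambda\to\infty$.

For the first integral we use Proposition \ref{asympt}. The flat end contributes $O(\lambda^{1-2\alpha})$. On a degenerate end, $\nabla\eta$ is bounded and its support has bounded volume, while $|X|^2/N\le C/\lambda$ on that support. This contributes $O(\lambda^{-1})$. On a non-degenerate end, $|\nabla\eta|\le C/(\lambda s)$ and $|X|^2/N\le Cs$. The contribution is at most
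$$\frac C{\lambda^2}\int_{\{\lambda\le-\varepsilon\log s\le2\lambda\}}\frac{ds}s=O(\lambda^{-1}).$$

In the second integral, the flat end contributes $O(\lambda^{1-2\alpha})$ by \eqref{AF}. On an end $\E_i$, let $S_i(y)$ be the sphere $\Sigma\cap\{e=y\}$. Since $\eta^2$ is a monotone function of $e$, it is enough to show that
\begin{equation}\label{flux}
\int_{S_i(y)}\psi F\to0\qquad\text{as }y\to\infty .
\end{equation}
By \eqref{pot} we have $F=dv\wedge d\phi+F_0$, where $F_0$ is the pull-back of a two-form on the collar in $\overline\Omega$, smooth up to $S_i$. On $S_i(y)$ the function $v-u$ is constant. Also $\partial_a\phi=O(r)$, because $\phi$ is constant on $S_i$, and $r\,\partial_au$ is bounded by Proposition \ref{asympt}. So the pull-back of $F$ to $S_i(y)\simeq S_i$ is bounded uniformly in $y$. Its integral is $4\pi P_i=0$, since $F$ is closed. As $\psi-\psi_i=O(r)$, we obtain \eqref{flux}.

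Since $\alpha>1/2$, the claim follows. As $N>0$, \eqref{cutoff} gives $A=0$ and $B=0$.

\medskip
\noindent\textbf{Step 3}: staticity.

Now $\mathcal L_Xh=0$, so $h(X,c')$ is constant along every geodesic $c$ of $\Sigma$. By Proposition \ref{asympt} a), $\nabla^2\rho^2\ge h$ far in the flat end. A geodesic which starts there with $d\rho(c')>0$ therefore escapes to infinity, where $X\to0$. At its initial point $X$ is then orthogonal to an open set of directions, and so it vanishes. A Killing field which vanishes on an open subset of a connected manifold is zero. Hence $K=Nn$ and
$$g=-N^2\,d(T-u)^2+h\quad\text{on }\D,\qquad N>0,$$
and $F$ is purely electric. Theorem \ref{known} a) identifies $\D$.
\end{proof}

\begin{remark}
When $\Hor$ is connected and degenerate, one can conclude without Theorem \ref{known} a). Normalize $\phi=0$ on $\Hor$. Since $\nabla\phi=NE$, the equations $\dv E=0$ and \eqref{Jacobi} become
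$$\dv(N^{-1}\nabla\phi)=0,\qquad\Delta N=N^{-1}|\nabla\phi|^2 .$$
Thus $G=N^2-\phi^2$ satisfies $\dv(N^{-1}\nabla G)=0$. In the throat $G$ and $|\nabla G|$ are $O(z^{-2})$, and at infinity $G=G_\infty+O_\infty(\rho^{-\alpha})$. Testing with $G-G_\infty$ shows that $G$ is constant, hence zero.

The static equations give $\Ric(\hat h)=2N^{-2}(dN\otimes dN-d\phi\otimes d\phi)$ for $\hat h=N^2h$. So $\hat h$ is flat, and $U=1/N$ is $\hat h$-harmonic. By Proposition \ref{asympt} b), the completion of $(\Omega,\hat h)$ adds a single point. The developing map $\Omega\to\R^3$ extends continuously to this point, and we place its image at the origin. Paths in $\R^3\setminus\{0\}$ lift, so over $\R^3\setminus\{0\}$ the map is a connected covering, hence a diffeomorphism. Its injectivity there prevents any point of $\Omega$ from being sent to the origin. By B\^ocher's theorem $U=1+m/|x|$ with $m>0$, and $g$ is the extreme Reissner--Nordstr\"om metric.
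\end{remark}

\begin{proof}[Proof of Theorem \ref{nohair}]
If $\Hor$ is rotating, we apply Theorem \ref{known} b). If it is non-rotating, its single pair of charges is aligned. By Theorem \ref{static} and the last sentence of Theorem \ref{known} a), $\D$ is then a Reissner--Nordstr\"om exterior, possibly extreme. This is a Kerr--Newman exterior with zero angular momentum.
\end{proof}

\end{document}
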